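\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}

\title{Symmetric mutants and Gelfand's trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morton proved that interchanging two rotationally symmetric $2$-tangles in a knot preserves the Homfly polynomial of every directed satellite on at most five strings, and of every connected cable. We prove both statements directly in the Hecke algebra, without quantum groups, plethysms or computer calculation. After projection to one partition, the parallels of the two tangles and their product are all symmetric matrices, so the two parallels commute. The bound of five comes from the identities $3+3=6$ and $3+2+1=6$.
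\end{abstract}

\section{Introduction}

The starting point for this note is a theorem of Morton \cite{Morton}. Let $A$ and $B$ be $2$-tangles, each unchanged by a half-turn about the vertical axis. The theorem says that replacing $AB$ by $BA$ in a knot has no effect on the Homfly polynomial of any directed satellite with fewer than six strings. For general mutants two strings is the limit \cite{LL,MC}.

Morton passes to quantum $sl(N)$ invariants and identifies the eigenspaces of the $R$-matrix by the work of Rosso and Jones \cite{RJ}. He then needs to know that the symmetric and exterior squares of the Schur function $s_\mu$ are multiplicity-free. This is checked by computer for $|\mu|\le5$. For hooks, which are needed for cables, it is quoted from Carbonara, Remmel and Yang \cite{CRY}. Both cases are now covered by the classification of Bessenrodt, Bowman and Paget \cite{BBP}, where one has to bound the multiplicities in $s_\mu^2$ and then find how the repeated summands are shared between the two squares.

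Our aim is a proof in which $s_\mu^2$ is never decomposed. We keep Morton's plan of showing that $A$ and $B$ commute one partition at a time, but obtain the commutation from Gelfand's trick \cite{Bump}: an algebra fixed pointwise by an anti-automorphism is commutative. As usual with this trick, the hypothesis is tested on double cosets. Its closest relative in knot theory is the argument of Lickorish and Lipson \cite{LL} for $2$-string satellites, which reduces a skein to symmetric diagrams; see also \cite{MR}.

The background we use is the standard structure of the Hecke algebra, recalled in section \ref{skeins}, and Pieri's rule. For cables we also use the fact that only hook characters of $S_m$ are non-zero on an $m$-cycle. Section \ref{shared} proves the main theorem, section \ref{six} shows where the argument stops, and section \ref{cables} treats cables.

\section{Invariants shared by symmetric mutants}\label{shared}

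An \emph{$n$-tangle} will always be directed, with $n$ inputs at the top and $n$ outputs at the bottom. Tangles are multiplied by stacking. Write $\tau_3$ for rotation through $\pi$ about the vertical axis in the plane of the diagram. We call a $2$-tangle $A$ \emph{symmetric} if $\tau_3(A)$ is isotopic to $A$ with the ends fixed, ignoring framing. Equivalently, $A$ commutes up to isotopy with the single crossing $\sigma$.

\subsection{Satellites}

The closure of an $m$-tangle $T$ is a pattern $Q=\widehat T$ in the annulus. Given a knot diagram $K$, we form the satellite $K*Q$ by taking $m$ blackboard parallels of $K$ and inserting $T$ at one place. Write $P$ for the framed Homfly polynomial.

\begin{theorem}[Morton]\label{main}
Let $A$ and $B$ be symmetric $2$-tangles and let $C$ be any $2$-tangle such that the closures $K$ of $ABC$ and $K'$ of $BAC$ are knots. If $Q$ is the closure of an $m$-tangle with $m<6$, then $P(K*Q)=P(K'*Q)$.
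\end{theorem}

This includes every closed braid pattern on fewer than six strings. The proof is in section \ref{proof}, after a summary of the algebra and two short lemmas.

\subsection{Homfly skeins and Hecke algebras}\label{skeins}

The polynomial $P$ is a Laurent polynomial in $v$ and $s-s^{-1}$, so it is enough to work with real numbers $v\ne0$ and $s>1$. The Homfly skein of $n$-tangles is then the real Hecke algebra $H_n$, the quotient of the braid group algebra by the relations $\sigma_i^2=(s-s^{-1})\sigma_i+1$. It has a basis of positive permutation braids \cite{AM}. We write $x\otimes y$ for $x$ and $y$ placed side by side, and extend $P(K*\widehat T)$ linearly to $T\in H_m$.

The algebra $H_n$ is defined for every $s>0$, and we use its \emph{orthogonal form} \cite{Hoefsmit,Wenzl}. This is an isomorphism
\[
H_n\cong\bigoplus_{\mu\vdash n}M_\mu
\]
with a sum of full real matrix algebras, under which each $\sigma_i$ becomes a symmetric matrix depending continuously on $s$. At $s=1$ the blocks give the irreducible representations of $S_n$ with their usual labels.

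We regard elements of $H_n$ as block diagonal matrices, with trace $\tr x$ and transpose $x^*$. Thus $*$ reverses braid words. Rotation about the vertical axis respects the skein relations and induces the automorphism $x\mapsto\bar x$ with $\bar\sigma_i=\sigma_{n-i}$. It commutes with $*$. It is also conjugation by the half-twist, so it preserves $\tr$ and fixes the centre.

Let $e_\mu$ be the identity of the block $M_\mu$, and let $p_\mu$ be its first diagonal matrix unit. Since matrix units satisfy $E_{ii}=E_{i1}E_{11}E_{1i}$,
\begin{equation}\label{unit}
1\in H_n\text{ is a sum of terms of the form }u\,p_\mu u'.
\end{equation}

For $\mu\vdash m$, $\alpha\vdash m-k$ and $\beta\vdash k$, the component of $p_\alpha\otimes p_\beta$ in $M_\mu$ is a symmetric idempotent. Its rank equals its trace, so is continuous in $s$ and hence constant. Setting $s=1$ shows that this rank is the Littlewood--Richardson coefficient $c^\mu_{\alpha\beta}$, the coefficient of $s_\beta$ in the skew Schur function $s_{\mu/\alpha}$.

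Finally, for $0\le k\le m$ let $D_k\in H_{2m}$ be the positive half-twist on the middle $2k$ strings. It satisfies $D_k^*=\overline{D_k}=D_k$.

\begin{lemma}\label{span}
$H_{2m}$ is spanned by the elements $gD_kg'$ with $g,g'\in H_m\otimes H_m$.
\end{lemma}

\begin{proof}
A double coset of $S_m\times S_m$ in $S_{2m}$ is determined by the number $k$ of points sent from the left half to the right half. Each of its members factors as $udu'$, with lengths adding, where $d$ is its shortest member and $u,u'\in S_m\times S_m$ \cite[\S2.1]{GP}. Any two positive permutation braids with the same $k$ therefore differ by multiplication on each side by braids in $H_m\otimes H_m$. One of them is $D_k$.
\end{proof}

\subsection{Sparse partitions}

Call $\mu\vdash m$ \emph{sparse} if, for every $k$, the matrix
\[
\bigl(c^\mu_{\alpha\beta}\bigr)_{\alpha\vdash m-k,\ \beta\vdash k}
\]
has all its entries equal to $0$ or $1$, and has no $2\times2$ submatrix of ones.

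\begin{lemma}\label{sparse}
Partitions with at most five cells are sparse, and so are all hooks.
\end{lemma}

\begin{proof}
As $c^\mu_{\alpha\beta}=c^\mu_{\beta\alpha}$, we may assume that $k\le m/2$.

If $m\le5$ then $k\le2$. So $\beta$ is a row or a column, and $c^\mu_{\alpha\beta}\le1$ by Pieri's rule. Suppose that the row of the matrix indexed by $\alpha$ has two ones. Then $k=2$ and $\mu/\alpha$ is both a horizontal and a vertical strip, so it consists of two removable corners of $\mu$. A partition with three removable corners has at least $3+2+1$ cells. Hence there is at most one such $\alpha$.

Now let $\mu$ be a hook, and write $\ell$ for the number of rows. A non-empty $\alpha\subseteq\mu$ is a hook, and $s_{\mu/\alpha}=s_{(k-j)}s_{(1^j)}$ with $j=\ell(\mu)-\ell(\alpha)$. By Pieri's rule this is a sum of distinct hooks with $j$ or $j+1$ rows. So the non-zero entries are ones, and they have $\ell(\alpha)+\ell(\beta)\in\{\ell(\mu),\ell(\mu)+1\}$. Distinct hooks of one size have distinct values of $\ell$, so on a $2\times2$ submatrix of ones this sum would take at least three values.
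\end{proof}

\subsection{Gelfand's trick}\label{proof}

\begin{proposition}\label{key}
Let $\mu\vdash m$ be sparse and put $\varepsilon=e_\mu\otimes e_\mu$. If $X\in H_{2m}$ commutes with $H_m\otimes H_m$ and $\overline X=X$, then $\varepsilon X=\varepsilon X^*$.
\end{proposition}

\begin{proof}
The element $Y=\varepsilon(X-X^*)$ commutes with $H_m\otimes H_m$ and satisfies $\overline Y=Y$ and $Y^*=-Y$. We show that $\tr(Yh)=0$ for all $h\in H_{2m}$; taking $h=Y^*$ then gives $Y=0$. We have $\tr(YgD_kg')=\tr(YD_kg'g\varepsilon)$ for $g,g'\in H_m\otimes H_m$. By lemma \ref{span} it is therefore enough to show, for each $k$, that the bilinear form
\[
f(x,y)=\tr\bigl(YD_k(x\otimes\bar y)\bigr),\qquad x,y\in M_\mu,
\]
is zero. Applying the bar and the transpose inside the trace gives
\begin{equation}\label{sym}
f(x,y)=f(y,x),\qquad f(x,y)=-f(x^*,y^*).
\end{equation}

Regard $H_{m-k}$ and $H_k$ as commuting subalgebras of $H_m$, on the first $m-k$ and the last $k$ strings. If $a\in H_{m-k}$ then $a\otimes1$ commutes with $D_k$. If $b\in H_k$ then the half-twist carries it to the other side, so $D_k(b\otimes1)=(1\otimes\bar b)D_k$. Moving these factors past $Y$ and round the trace, we get
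\begin{equation}\label{slide}
f(ax,y)=f(xa,y),\qquad f(bx,y)=f(x,yb).
\end{equation}

Write $x=1\cdot x$ and expand $1$ by (\ref{unit}), first in $H_{m-k}$ and then in $H_k$. By (\ref{slide}) the terms can be rewritten as
\begin{align*}
f(upu'x,\,y)&=f(pu'xup,\,y) &&\text{for } p=p_\alpha,\ u,\ u' \text{ in } H_{m-k},\\
f(uqu'x,\,y)&=f(qu'x,\,yuq) &&\text{for } q=p_\beta,\ u,\ u' \text{ in } H_k.
\end{align*}
Since $f$ is symmetric we can do the same with $y$. The two subalgebras commute, so this leaves only the case
\[
x\in pq\,M_\mu\,pq',\qquad y\in p'q'\,M_\mu\,p'q,
\]
where $p=p_\alpha$, $p'=p_{\alpha'}$ lie in $H_{m-k}$ and $q=p_\beta$, $q'=p_{\beta'}$ lie in $H_k$.

We may assume that $x,y\ne0$. The ranks $c^\mu_{\alpha\beta}$, $c^\mu_{\alpha\beta'}$, $c^\mu_{\alpha'\beta'}$, $c^\mu_{\alpha'\beta}$ of the four idempotents in $M_\mu$ are then non-zero. As $\mu$ is sparse they all equal $1$, so both displayed spaces are $1$-dimensional, and either $\beta=\beta'$ or $\alpha=\alpha'$.
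\begin{itemize}
\item If $\beta=\beta'$ then $x$ and $y$ are multiples of $e_\mu pq$ and $e_\mu p'q$. So $x^*=x$ and $y^*=y$.
\item If $\alpha=\alpha'$ then $x^*$ and $y$ lie in the same $1$-dimensional space. So $y=tx^*$ for a scalar $t$, and $f(x^*,y^*)=tf(x^*,x)=tf(x,x^*)=f(x,y)$.
\end{itemize}
In both cases $f(x^*,y^*)=f(x,y)$, and (\ref{sym}) gives $f(x,y)=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
We first normalise $A$ and $B$, which have no closed components since $K$ is a knot. If the strings of $A$ change sides, write $A=(A\sigma^{-1})\sigma$ and absorb the last crossing into $C$. This is possible in both $K$ and $K'$, because $\sigma$ commutes with $B$. Treat $B$ in the same way. Next add curls so that each string of $A$ and $B$ has self-writhe zero, putting the opposite curls in $C$. These changes preserve the knot types and writhes of $K$ and $K'$. The tangles $A$ and $B$ are now symmetric as framed tangles, and each string ends on the side where it began.

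Let $X,Z\in H_{2m}$ be the $m$-parallels of $A$ and $B$. Symmetry gives $\overline X=X$ and $\overline Z=Z$. Both commute with $H_m\otimes H_m$, since a braid can be slid along a band of parallel strings. For sparse $\mu$, proposition \ref{key} therefore applies to $X$, $Z$ and $XZ$, and gives
\[
\varepsilon XZ=\varepsilon(XZ)^*=\varepsilon Z^*X^*=\varepsilon ZX .
\]

Take any $T\in H_m$ and insert $e_\mu T$ in the $m$-parallel of $K$, away from $AB$. As $e_\mu$ is a central idempotent and $K$ is connected, we can split off two copies of $e_\mu$ and slide them to the two inputs of $AB$. This replaces $XZ$ by $\varepsilon XZ$. In $K'$ the same move replaces $ZX$ by $\varepsilon ZX$, and the rest of the two diagrams agree. Hence, for any $m$,
\begin{equation}\label{block}
P\bigl(K*\widehat{e_\mu T}\bigr)=P\bigl(K'*\widehat{e_\mu T}\bigr)
\qquad\text{whenever $\mu\vdash m$ is sparse.}
\end{equation}
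When $m<6$ every $\mu$ is sparse, by lemma \ref{sparse}. Since $T=\sum_\mu e_\mu T$, summing (\ref{block}) over $\mu$ proves the theorem.
\end{proof}

\section{Satellites on six strings}\label{six}

Of the eleven partitions of $6$, six are hooks. Two more are rectangles, which are sparse because each of their skew Schur functions $s_{\mu/\alpha}$ is a single Schur function. The other three are not sparse. For $\mu=(3,2,1)$ we have $c^\mu_{(2,1)(2,1)}=2$. For $\mu=(4,2)$ the four coefficients with $\alpha,\beta\in\{(3),(2,1)\}$ all equal $1$, and conjugating deals with $(2,2,1,1)$.

These are exactly the three exceptions found by computer in \cite{Morton}. Morton also shows there, by a calculation with $\mu=(4,2)$ which we do not repeat, that the Homfly polynomial separates the $6$-parallels of the pretzel knots $K(1,3,3,-3,-3)$ and $K(1,3,-3,3,-3)$. So the bound in theorem \ref{main} cannot be raised.

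\section{Connected cables}\label{cables}

The $(m,n)$ cable pattern is the closure of $\gamma^n$, where $\gamma=\sigma_1\sigma_2\cdots\sigma_{m-1}$.

\begin{theorem}[Morton]\label{cable}
Let $K$ and $K'$ be as in theorem \ref{main}, and let $Q$ be the $(m,n)$ cable pattern for any coprime $m$ and $n$. Then $P(K*Q)=P(K'*Q)$.
\end{theorem}

\begin{proof}
Hooks are sparse, so by (\ref{block}) it is enough to show that $e_\mu\gamma^n$ closes to zero in the skein of the annulus when $\mu$ is not a hook. We use the argument of Jones for torus knots \cite{Jones}.

The braid $\gamma^m$ is central, and is the square of the half-twist, an invertible symmetric matrix. Its component in $M_\mu$ is therefore a scalar $\lambda^m$, with $\lambda>0$ continuous in $s$. The eigenvalues of $\gamma/\lambda$ in this block are $m$th roots of unity. So $\lambda^{-n}\tr(e_\mu\gamma^n)$ is a continuous function of $s>0$ with finitely many values, and is constant. At $s=1$ it is the value of the character $\chi^\mu$ on an $m$-cycle, because $m$ and $n$ are coprime. This is zero unless $\mu$ is a hook, by the Murnaghan--Nakayama rule \cite{Macdonald}.

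For other $\mu$, the matrix $e_\mu\gamma^n\in M_\mu$ thus has trace zero and is a sum of commutators. Its closure vanishes since $\widehat{xy}=\widehat{yx}$.
\end{proof}

\begin{remark}
The last step shows more generally that $P(K*\widehat T)=P(K'*\widehat T)$ for every $T\in H_m$ such that $\tr(e_\mu T)=0$ whenever $\mu$ is not sparse.
\end{remark}

\end{document}
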